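# Schmitt's tensor product of symmetric monoidal categories: a proof by pure tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmitt proved that symmetric monoidal categories and lax symmetric monoidal functors, taken modulo monoidal transformations, form a symmetric monoidal closed category. We give a short, self-contained proof. One comma-category argument shows that two lax symmetric monoidal functors out of an iterated tensor product are joined by a span of transformations whenever they agree on pure tensors. The axioms are then checked as for abelian groups. The same argument gives Schmitt's strict coherence laws before passing to the quotient.

## 1. Introduction

All symmetric monoidal categories are small and written additively, with operation $+$ and unit $0$. A *map* is a lax symmetric monoidal functor, and a *2-cell* is a monoidal natural transformation. These form a 2-category $\mathrm{SMC}$. Write $F\sim G$ if $F$ and $G$ are joined by a zigzag of 2-cells.

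Schmitt [S] defined a tensor product $\otimes$, a unit $\mathcal I$, an internal hom $[\mathcal B,\mathcal C]$, associativity maps $A,A'$, unit maps $L,R,L',R'$ and a symmetry $S$. All are defined below. His main result is the following.

**Theorem 1** ([S, Theorem 20.2]). *The data $(\otimes,\mathcal I,A,R,L,S)$ make $\mathrm{SMC}/{\sim}$ a symmetric monoidal closed category. The right adjoint of $-\otimes\mathcal B$ sends $\mathcal C$ to $[\mathcal B,\mathcal C]$ and the class of a map $H$ to the class of $[\mathcal B,H]$.*

He also showed that much of the structure exists before taking the quotient.

**Theorem 2** ([S, §§15, 19]). *On $\mathrm{SMC}$, the tensor product is a 2-functor and $A,A',S,L',R'$ are 2-natural. The pentagon and the hexagon commute strictly, for both $A$ and $A'$, and*

$$SS=1,\qquad LS=R,\qquad SR'=L',\qquad RR'=1,$$

$$A(1\otimes L')=R'\otimes1,\qquad A'(R'\otimes 1)=1\otimes L'.$$

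*There are 2-cells $A'A\Rightarrow1$ and $AA'\Rightarrow1$, and a span of 2-cells $R'R\Leftarrow\cdot\Rightarrow1$.*

### Previous work

To my knowledge, the only earlier proof of these theorems is Schmitt's, which occupies Sections 3–20 of [S]. It constructs two adjunctions by separate structural inductions. It then uses doctrinal adjunction, mates and the enriched Yoneda lemma, and verifies the coherence laws by rewriting composites of iterated internal homs.

For *strong* functors there are bicategorical analogues by Hyland and Power [HP], Bourke [B], and Gurski, Johnson and Osorno [GJO]. They use, respectively, pseudo-commutative 2-monads, skew monoidal and model structures, and a direct construction for permutative categories. The introduction of [GJO] explains why their arguments need invertible constraints. Bourke and Lack [BLa] construct symmetric skew monoidal categories from skew multicategories. Bourke and Lobbia [BLo] recently proved an analogue of Theorem 1 for Gray-categories, using a model structure and Hermida's theory of representable multicategories [H].

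### What is new

The contribution is the proof. Both theorems are deduced from one principle, Proposition 7. It constructs the structure maps and gives their naturality, their invertibility modulo $\sim$, and all the coherence laws. It treats the unit and the tensor product together. Schmitt's structural inductions are replaced by the proof of Lemma 6, and his coherence calculations by the table in Section 4. None of the machinery listed above is used.

The ingredients have precedents. Lax multilinear functors appear, in strictly unital form, in Elmendorf and Mandell [EM], and Perutka [P] proves a general closedness theorem for them. The comma-category device comes from two-dimensional monad theory [BKP]; see [Št] for the related lax flexibility of free algebras. Tracking strictness in individual variables follows [HP, B], and the word "tight" is adapted from [BLa].

We prove everything we need from elementary category theory and **Mac Lane's coherence theorem** [M, Chapter XI]. That theorem says that, between two bracketed sums of the same distinct variables and any copies of $0$, exactly one natural isomorphism can be built from the associativity, unit and symmetry isomorphisms. We call these three kinds of isomorphism the *structure isomorphisms*.

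## 2. Multilinear maps

Every sum $\sum_i$ or $\sum_j$ below has either zero or two terms. Thus the two *constraints* of a map $H$ can be written together as

$$\mu:\textstyle\sum_i Hc_i\to H(\sum_i c_i).$$

The map is *strict* if these are identities. Let $\tau:\sum_j\sum_i c_{ij}\to\sum_i\sum_j c_{ij}$ be the canonical isomorphism. We start with a standard fact.

**Lemma 3.** *Let $m\in\{0,2\}$.*

1. *The sum $\Sigma:\mathcal C^m\to\mathcal C$, with constraints $\tau$, is a map. The structure isomorphisms of $\mathcal C$ are 2-cells between the corresponding composites of such maps.*
2. *For every map $H$, the constraint $\mu:\Sigma\circ H^{\times m}\Rightarrow H\circ\Sigma$ is a 2-cell.*

*Proof.* All the diagrams required in (1) commute by Mac Lane's theorem. Statement (2) says that the square

$$\begin{array}{ccc}
\sum_j\sum_i Hc_{ij}&\xrightarrow{\ \tau\ }&\sum_i\sum_j Hc_{ij}\\
\downarrow&&\downarrow\\
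H(\sum_j\sum_i c_{ij})&\xrightarrow{H\tau}&H(\sum_i\sum_j c_{ij})
\end{array}$$

commutes, where the vertical arrows are iterated constraints. Consider the analogous square for a single structure isomorphism applied inside a bracketed sum. It commutes by naturality and the corresponding axiom for $H$. Since $\tau$ is a composite of such moves and their inverses, (2) follows. ∎

**Definition.** Let $\Gamma=(\mathcal A_1,\dots,\mathcal A_k)$ be a list of symmetric monoidal categories. A *multilinear map* $F:\Gamma\to\mathcal C$ is a functor $\mathcal A_1\times\dots\times\mathcal A_k\to\mathcal C$ with constraints in each variable, subject to two conditions.

- The constraints are natural in all variables and make $F$ a map in each variable separately.
- *Interchange:* for any two variables $a,b$, with the others fixed, the following diagram of constraints commutes.

$$\begin{array}{ccccc}
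\sum_j\sum_i F(a_i,b_j)&\to&\sum_j F(\sum_i a_i,\,b_j)&\to&F(\sum_i a_i,\sum_j b_j)\\
{\scriptstyle\tau}\downarrow&&&&\Vert\\
\sum_i\sum_j F(a_i,b_j)&\to&\sum_i F(a_i,\sum_j b_j)&\to&F(\sum_i a_i,\sum_j b_j)
\end{array}$$

A *2-cell* between multilinear maps is a natural transformation that is monoidal in each variable. We obtain a category $[\Gamma;\mathcal C]$. For the empty list it is $\mathcal C$.

The definition is symmetric in the variables, so we reorder them freely. Interchange can also be read as follows:

$$\textstyle\text{the constraint }\ \sum_i F(a_i,-)\Rightarrow F(\sum_i a_i,-)\ \text{ is a 2-cell.}\tag{$*$}$$

Here the source is the composite map $\Sigma\circ(F(a_i,-))_i$.

**Lemma 4 (substitution).** *If $F(\mathbf x,t)$ and $G(\mathbf y)$ are multilinear, with disjoint lists of variables, then so is $F(\mathbf x,G(\mathbf y))$. Substitution is associative and unital, and acts functorially on 2-cells.*

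*Proof.* Fix all variables but one. The expression is then a composite of maps, and we give it the composite constraints. These are natural in all variables. We check $(*)$ in three cases.

- For two variables of $\mathbf x$, it holds because it holds for $F$.
- For $x$ in $\mathbf x$ and $y$ in $\mathbf y$, whisker the 2-cell $\sum_iF(x_i,-)\Rightarrow F(\sum_i x_i,-)$ with the map $y\mapsto G(\mathbf y)$.
- For $y,y'$ in $\mathbf y$, put $H=F(\mathbf x,-)$. As a transformation in $y'$, the $y$-constraint is
$$\textstyle\sum_i HG(y_i,-)\Rightarrow H\sum_iG(y_i,-)\Rightarrow HG(\sum_i y_i,-).$$
The first arrow is a 2-cell by Lemma 3(2), and the second by $(*)$ for $G$.

Associativity and unitality are checked one variable at a time, where they are the laws for composing maps.

Let $\theta:F\Rightarrow F'$ and $\varphi:G\Rightarrow G'$ be 2-cells. By whiskering, $\theta_{\mathbf x,G(\mathbf y)}$ is monoidal in every variable and $F(\mathbf x,\varphi_{\mathbf y})$ is monoidal in $\mathbf y$. The latter is monoidal in $\mathbf x$ because the constraints of $F$ are natural in $t$. The composition laws for 2-cells are those of natural transformations. ∎

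From now on, **an equation between expressions in variables means an equality of multilinear maps, constraints included.** By Lemma 4 we may substitute into such equations and apply maps to them.

A tuple of multilinear maps $F_i:\Gamma\to\mathcal C$ is a multilinear map into $\mathcal C^m$, so we can define $\sum_iF_i=\Sigma\circ(F_i)_i$. By Lemmas 3(1) and 4, the pointwise structure isomorphisms are 2-cells. Their axioms hold pointwise. Hence $[\Gamma;\mathcal C]$ is symmetric monoidal. For $\Gamma=(\mathcal B)$ this is Schmitt's $[\mathcal B,\mathcal C]$.

**Lemma 5 (currying).** *Ordinary currying gives an isomorphism of categories*

$$[\Gamma,\Delta;\mathcal C]\cong[\Gamma;[\Delta;\mathcal C]].$$

*It commutes with substitution into the variables of $\Gamma$, and it preserves and reflects strictness in each of them.*

*Proof.* An object on either side is a functor $F(\mathbf x,\mathbf y)$ with constraints in each variable. The conditions on these data correspond as follows.

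| On the right | On the left |
|---|---|
| Each $F(\mathbf x,-)$ is multilinear | The axioms involving only $\Delta$ |
| Arrows in the $\Gamma$-variables give 2-cells | The $\Delta$-constraints are natural in $\Gamma$ |
| The $\Gamma$-constraints are 2-cells | They are natural in $\Delta$, and $(*)$ holds between $\Gamma$ and $\Delta$ |
| The axioms for the $\Gamma$-constraints | The same axioms, pointwise in $\Delta$ |

On both sides, morphisms are natural transformations that are monoidal in every variable. Substitution into $\Gamma$ is computed pointwise in $\Delta$. Strictness is also pointwise, since a 2-cell with identity components is an identity. ∎

## 3. The pure tensor principle

We recall how a symmetric monoidal category is presented by generators and relations. Its objects are the bracketed sums of generating objects and $0$. Start with the generating arrows and with formal structure isomorphisms and their inverses. Close these under $X+-$ and $-+X$, and form paths. Then divide by the least congruence, compatible with $X+-$ and $-+X$, that imposes the symmetric monoidal category axioms and the given relations.

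An interpretation of the generators in $\mathcal C$ extends uniquely to these formal expressions, and the symmetric monoidal axioms already hold in $\mathcal C$. So strict maps to $\mathcal C$ are exactly the interpretations that satisfy the given relations.

Schmitt's unit and tensor product are the following presented categories.

- $\mathcal I$ has one generating object $\star$, and no generating arrows or relations.
- $\mathcal A\otimes\mathcal B$ is presented by the data and axioms of a bilinear map $(a,b)\mapsto a\otimes b$. Its generators are the objects $a\otimes b$, the arrows $f\otimes b$ and $a\otimes g$, and the four families of constraints.

In the list of [S, §12], relations 12.5–12.10 are functoriality and naturality, 12.11–12.18 are the axioms for a map in each variable, and 12.19–12.22 are the four cases of interchange. The remaining relations belong to the general construction just recalled.

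Let $u:\Gamma\to\mathcal T$ denote either $\star:()\to\mathcal I$ or $\otimes:(\mathcal A,\mathcal B)\to\mathcal A\otimes\mathcal B$. By construction:

> **(U)** Every multilinear $F:\Gamma\to\mathcal C$ equals $\bar Fu$ for a unique strict map $\bar F:\mathcal T\to\mathcal C$.

The key step is that (U), which concerns only strict maps, also controls all lax maps out of $\mathcal T$. We write $Gu$ for the result of substituting $u$ into the $\mathcal T$-variable of $G$.

**Lemma 6 (extension).** *Let $F:(\Gamma,\Delta)\to\mathcal C$ be multilinear.*

1. *There is a unique multilinear $\bar F:(\mathcal T,\Delta)\to\mathcal C$ that is strict in $\mathcal T$ and satisfies $\bar Fu=F$.*
2. *For any multilinear $G:(\mathcal T,\Delta)\to\mathcal C$, every 2-cell $\theta:F\Rightarrow Gu$ equals $\bar\theta u$ for a unique 2-cell $\bar\theta:\bar F\Rightarrow G$.*

*Proof.* By Lemma 5 we may replace $\mathcal C$ by $[\Delta;\mathcal C]$ and assume that $\Delta$ is empty. Then (1) is (U).

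For (2), let $\mathcal K$ be the comma category of triples $(c,\,t,\,k:c\to Gt)$. Define its unit and sum by

$$\textstyle\sum_i(c_i,t_i,k_i)=\Big(\sum_i c_i,\ \ \sum_i t_i,\ \ \sum_i c_i\xrightarrow{\sum k_i}\sum_i Gt_i\xrightarrow{\ \mu\ }G\sum_i t_i\Big).$$

This is functorial because $\mu$ is natural. The associativity, unit and symmetry axioms for $G$ show that the structure isomorphisms of $\mathcal C\times\mathcal T$ are arrows of $\mathcal K$. The projection $\mathcal K\to\mathcal C\times\mathcal T$ is faithful, so $\mathcal K$ is symmetric monoidal. The projection is strict.

A multilinear map into $\mathcal K$ is the same as a triple $(P,Q,\kappa)$, where $P$ and $Q$ are multilinear maps into $\mathcal C$ and $\mathcal T$ and $\kappa:P\Rightarrow GQ$ is a 2-cell. Indeed, the constraints of $P$ and $Q$ in a given variable form arrows of $\mathcal K$ exactly when $\kappa$ is monoidal in that variable. All equations between constraints can be checked in $\mathcal C\times\mathcal T$. The triple is strict exactly when $P$ and $Q$ are.

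Now apply (U) to $(F,u,\theta):\Gamma\to\mathcal K$. It has a unique strict extension $(P,Q,\bar\theta)$. Since $Pu=F$ and $Qu=u$, uniqueness in (U) gives $P=\bar F$ and $Q=1$. Thus $\bar\theta:\bar F\Rightarrow G$ and $\bar\theta u=\theta$. A second such 2-cell would give a second strict extension of $(F,u,\theta)$. ∎

A *word* $W$ is a bracketed tensor product of copies of $\mathcal I$ and of *letters*. The letters stand for arbitrary symmetric monoidal categories and are not decomposed further.

To *expand* a map $G:W\to\mathcal C$, repeatedly take the leftmost variable whose domain is not a letter and substitute $x\otimes y$ or $\star$ for it. The result is a multilinear map $G^\circ$ with one variable for each letter. It is the restriction of $G$ to pure tensors. We expand 2-cells in the same way.

Call $G$ *tight* if, at every step, the multilinear map at hand is strict in the variable about to be replaced. For example, on $\mathcal A\otimes(\mathcal B\otimes\mathcal D)$ the expansion is

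$$G(t),\qquad G(a\otimes y),\qquad G(a\otimes(b\otimes d)).$$

Here $G$ is tight when the first expression is strict in $t$ and the second is strict in $y$.

**Proposition 7 (pure tensor principle).** *Every multilinear map $F$ in the letters of $W$ is the expansion of a unique tight map $\hat F:W\to\mathcal C$. For any map $G:W\to\mathcal C$, expansion is a bijection from 2-cells $\hat F\Rightarrow G$ to 2-cells $F\Rightarrow G^\circ$.*

*Consequently, if $G^\circ=H^\circ$, then:*

1. *there is a span of 2-cells $G\Leftarrow\cdot\Rightarrow H$, so $G\sim H$;*
2. *if $G$ is tight, there is a 2-cell $G\Rightarrow H$;*
3. *if both are tight, then $G=H$.*

*Proof.* Apply Lemma 6 to each step of the expansion, in reverse order. This gives the first two assertions. Now let $F=G^\circ=H^\circ$. The identity 2-cell of $F$ extends to 2-cells $G\Leftarrow\hat F\Rightarrow H$, and any tight map with expansion $F$ equals $\hat F$. ∎

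## 4. Proof of Theorem 1

**The structure.** For maps $f$ and $g$, let $f\otimes g$ be the strict map with

$$(f\otimes g)(a\otimes b)=fa\otimes gb.$$

For 2-cells $\varphi$ and $\psi$, let $\varphi\otimes\psi$ be the 2-cell with expansion $\varphi_a\otimes\psi_b$. By the uniqueness statements in Proposition 7, these assignments preserve identities and all compositions. So $\otimes$ is a 2-functor, and it descends to $\mathrm{SMC}/{\sim}$.

Define $A,A',S,R,L$ to be the tight maps with

$$A(a\otimes(b\otimes c))=(a\otimes b)\otimes c,\qquad A'((a\otimes b)\otimes c)=a\otimes(b\otimes c),$$

$$S(a\otimes b)=b\otimes a,\qquad R(a\otimes\star)=a,\qquad L(\star\otimes a)=a.$$

In particular these five maps are strict. Put $R'(a)=a\otimes\star$ and $L'(a)=\star\otimes a$. Then $RR'=1$, $LL'=1$ and $SR'=L'$. Section 6 confirms that these are exactly Schmitt's maps.

**The axioms.** In each row of the following table, both maps have the expansion shown in the last column. This follows by substituting into the defining equations. In that column we abbreviate $x\otimes y$ to $xy$.

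| | Law | First map | Second map | Common expansion |
|---|---|---|---|---|
| 1 | pentagon | $AA$ | $(A\otimes1)A(1\otimes A)$ | $a(b(cd))\mapsto((ab)c)d$ |
| 2 | hexagon | $ASA$ | $(S\otimes1)A(1\otimes S)$ | $a(bc)\mapsto(ca)b$ |
| 3 | naturality of $A$ | $((f\otimes g)\otimes h)A$ | $A(f\otimes(g\otimes h))$ | $a(bc)\mapsto(f(a)\,g(b))\,h(c)$ |
| 4 | naturality of $S$ | $(g\otimes f)S$ | $S(f\otimes g)$ | $ab\mapsto g(b)\,f(a)$ |
| 5 | symmetry | $SS$ | $1$ | $ab\mapsto ab$ |
| 6 | triangle for $L',R'$ | $A(1\otimes L')$ | $R'\otimes1$ | $ab\mapsto(a{\star})b$ |
| 7 | unit and symmetry | $LS$ | $R$ | $a{\star}\mapsto a$ |
| 8 | triangle | $(R\otimes1)A$ | $1\otimes L$ | $a({\star}b)\mapsto ab$ |
| 9 | naturality of $R$ | $R(f\otimes1)$ | $fR$ | $a{\star}\mapsto f(a)$ |
| 10 | inverse of $A$ | $A'A$ | $1$ | $a(bc)\mapsto a(bc)$ |
| 11 | inverse of $R$ | $R'R$ | $1$ | $a{\star}\mapsto a{\star}$ |

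For example, the two sides of the pentagon are

$$a(b(cd))\mapsto(ab)(cd)\mapsto((ab)c)d,$$

$$a(b(cd))\mapsto a((bc)d)\mapsto(a(bc))d\mapsto((ab)c)d.$$

Each row also has a mirror image. It is obtained by reversing all tensor products and exchanging $A\leftrightarrow A'$, $R\leftrightarrow L$ and $R'\leftrightarrow L'$.

By Proposition 7(1), every row and its mirror image is an equation in $\mathrm{SMC}/{\sim}$. Rows 5, 10, 11 and their mirror images, together with $RR'=1$ and $LL'=1$, show that $A,S,R,L$ are invertible there. Rows 3, 4, 9 and the mirror image of row 9 show that they are natural. Rows 1, 2, 5, 7, 8 are the axioms of a symmetric monoidal category.

**Closedness.** Consider the functor $G\mapsto G^\flat$ given by

$$[\mathcal A\otimes\mathcal B,\mathcal C]\xrightarrow{\ G\mapsto G^\circ\ }[\mathcal A,\mathcal B;\mathcal C]\cong[\mathcal A,[\mathcal B,\mathcal C]].$$

By Lemma 6 it has a left adjoint. Adjoint functors induce inverse bijections on connected components, so we obtain

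$$(\mathrm{SMC}/{\sim})(\mathcal A\otimes\mathcal B,\mathcal C)\cong(\mathrm{SMC}/{\sim})(\mathcal A,[\mathcal B,\mathcal C]).$$

Let $e:([\mathcal B,\mathcal C],\mathcal B)\to\mathcal C$ be evaluation, the uncurried identity map. By Lemma 5, $G^\flat$ is characterized by $e(G^\flat a,b)=G(a\otimes b)$.

For $H:\mathcal C\to\mathcal C'$, the map $[\mathcal B,H]$ sends $P$ to $HP$ and has the constraints of $H$ pointwise. In other words, $e([\mathcal B,H]P,b)=He(P,b)$. Hence

$$\big(H\circ G\circ(f\otimes1)\big)^\flat=[\mathcal B,H]\circ G^\flat\circ f,$$

because both sides uncurry to $HG(fa\otimes b)$.

Taking $H=1$ shows that the bijection is natural in $\mathcal A$. So $-\otimes\mathcal B$ has a right adjoint whose value at $\mathcal C$ is $[\mathcal B,\mathcal C]$. Taking $f=1$ shows that this right adjoint sends the class of $H$ to the class of $[\mathcal B,H]$. ∎

## 5. Proof of Theorem 2

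We have seen that $\otimes$ is a 2-functor and that $RR'=1$ and $SR'=L'$. We next show that both maps in each of rows 1–7 are tight. Three observations are needed.

- A tight map followed by a strict map is tight.
- If $H:W\to\mathcal X\otimes\mathcal Y$ is tight and $f$ is any map out of a letter $\mathcal Z$, then $A(f\otimes H)$ is tight on $\mathcal Z\otimes W$. Indeed it is strict, and fixing $z$ gives $H$ followed by the strict map $A(fz\otimes-)$.
- $AA$ is tight. It is strict, $AA(a\otimes y)$ is strict in $y$, and $AA(a\otimes(b\otimes z))=A((a\otimes b)\otimes z)$ is strict in $z$.

These cover rows 1–3. In rows 4–6 the domain is a tensor product of two letters, so tight just means strict. In row 7, $R$ is tight by definition, and both $LS$ and $LS(a\otimes-)=L(-\otimes a)$ are strict.

By Proposition 7(3), rows 1–7 are equalities in $\mathrm{SMC}$. The same holds for their mirror images: in these words only one variable can be expanded at each step, so the convention "leftmost" plays no role.

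Now replace $f,g,h$ by 2-cells in rows 3 and 4 and their mirror images. The two sides become parallel 2-cells with a tight source and the same expansion. They are equal by Proposition 7, so $A,A',S$ are 2-natural. The equation $(f\otimes1)(a\otimes\star)=fa\otimes\star$, for maps and for 2-cells, says that $R'$ is 2-natural. The case of $L'$ is the mirror image.

Finally, $A'A$ and $AA'$ are tight by the first observation. Proposition 7(2) gives $A'A\Rightarrow1$ and $AA'\Rightarrow1$. Proposition 7(1), applied to row 11, gives the span between $R'R$ and $1$. ∎

## 6. Agreement with Schmitt's notation

Under Lemma 5, Schmitt's $\eta$ is the bilinear map $\otimes$, and his duality $(-)^*$ exchanges two variables. His $Rn$ is restriction along $\otimes$, and his $En$ is the strict extension $F\mapsto\bar F$.

He also regards $Rn$ as a strict map between internal homs. He regards $En$ as a map whose values are strict maps and which satisfies $Rn\circ En=1$. Exactly one such map exists, by Lemma 6(1) with $\Delta$ consisting of the domain of $En$.

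Let $v:\mathcal I\to[\mathcal A,\mathcal A]$ be the strict map with $v(\star)=1$. The definitions in [S, §19] are

$$S=En(\eta^*),\qquad L=En(v),\qquad R=En(v^*),$$

$$A=En\big(En\circ[\mathcal B,\eta]\circ\eta\big),\qquad A'=En\big(En(Rn\circ\eta)\big).$$

In each formula, every occurrence of $En$ or $v$ performs one strict extension as in Lemma 6(1). The multilinear maps being extended are, in order,

$$b\otimes a,\qquad a,\qquad a,\qquad(a\otimes b)\otimes c,\qquad a\otimes(b\otimes c).$$

So these five maps are tight and have the expansions prescribed in Section 4. By Proposition 7(3), they equal ours.

His tensor products of maps and of 2-cells [S, §15] are the extensions used in Section 4. His $R'$ and $L'$ are $\eta$ and $\eta^*$ followed by evaluation at $\star$, that is, $a\mapsto a\otimes\star$ and $a\mapsto\star\otimes a$. Thus Theorems 1 and 2 have been proved for exactly his structure.
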